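\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\NT}{{\mathcal N}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\title{The Dirichlet Problem for Dunkl's Equation\\ on Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Volkmer used generalized ellipsoidal harmonics to solve Dunkl's equation for the group of coordinate reflections on an ellipsoid, with square integrable boundary values. Here the Dirichlet problem is solved on every bounded invariant Lipschitz domain, for every finite reflection group and every real multiplicity function whose weight is locally integrable. Existence, uniqueness and nontangential convergence are proved for weighted $L^p$ data with $2-\varepsilon<p\le\infty$, and with $1<p\le\infty$ if the domain is convex or $C^1$. Both ranges are optimal. Negative multiplicities, for which the maximum principle can fail, are included.
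\end{abstract}

\section{Introduction}

A theorem of Dahlberg \cite{Da1,Da2} says that the Dirichlet problem for the Laplace equation on a bounded Lipschitz domain is uniquely solvable for boundary values in $L^p$ when $2-\varepsilon<p\le\infty$. Every $p>1$ is allowed if the domain is of class $C^1$. We will prove this theorem for Dunkl's equation.

Let $R$ be a reduced root system in $\R^d$, $d\ge2$, normalized by $|\alpha|^2=2$. It need not span $\R^d$. Let $R_+$ be a positive subsystem, $W$ the group generated by the reflections $\sigma_\alpha$, and $\kappa:R\to\R$ a $W$-invariant function. \emph{Dunkl's equation} \cite{Du} is
\begin{equation}\label{1:Dunkl}
\Delta_\kappa u:=\sum_{j=1}^d\D_j^2u=0,\qquad
\D_ju(x):=\partial_ju(x)+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha_j\frac{u(x)-u(\sigma_\alpha x)}{\ip\alpha x}.
\end{equation}
Throughout the paper, our only assumption on $\kappa$ is that
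\begin{equation}\label{1:w}
w(x):=\prod_{\alpha\in R_+}|\ip\alpha x|^{2\kappa(\alpha)}\quad\text{is locally integrable.}
\end{equation}
For the group of coordinate reflections this means that all multiplicities exceed $-\frac12$.

For that group and that range of multiplicities, Volkmer \cite[Section 7]{Vo} constructed a solution of the Dirichlet problem on an ellipsoid with distinct semi-axes. The boundary function belongs to $L^2(\mu)$, where $d\mu=w\,dS$, and it is attained in the mean square along confocal ellipsoids. His construction rests on separation of variables. Uniqueness is not discussed there.

Our main result is Theorem \ref{7:main} in Section 7. It applies to every $W$, every $\kappa$ satisfying \eqref{1:w} and every bounded $W$-invariant Lipschitz domain. It provides $p_0<2$ such that, for $p_0<p\le\infty$, each $f\in L^p(\mu)$ is almost everywhere the nontangential limit of exactly one solution whose nontangential maximal function lies in $L^p(\mu)$. Continuous data give solutions that are continuous up to the boundary. One can take $p_0=1$ for convex domains and for $C^1$ domains.

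The classical proofs use positive harmonic measure and the comparison principle. These are not available when $\kappa$ takes negative values, so we work with energy estimates. In Section 2 we turn \eqref{1:Dunkl} locally into a system that is homogeneous up to a bounded potential. Section 3 treats interior regularity. In Section 4 the spectral gap of the generalized spherical harmonics yields decay at the boundary. Sections 5 and 6 estimate the normal derivative. In Section 8 we return to ellipsoids, where we also reach $p=1$. We show there that the maximum principle can fail on an ellipse, and that no exponent $p<2$ works for all Lipschitz domains.

Apart from \cite{Vo}, the earlier work on this problem known to us assumes $\kappa\ge0$. For Poisson integrals of $L^p$ functions on the ball see Maslouhi and Youssfi \cite{MY}, Scalas \cite{Sc}, and Graczyk, Luks and R\"osler \cite{GLR}. For the half-space see Anker, Dziuba\'nski and Hejna \cite{ADH} and Jiu and Li \cite{JL}; the latter propose the study of invariant Lipschitz domains in their Section 1.4(e). Ben Chrouda and El Mabrouk \cite{BE} and Hassine \cite{Ha} treat continuous data on more general sets. Related results for differential equations in divergence form with Muckenhoupt $A_2$ weights are in \cite{ARR,HLM}. Our weight need not belong to $A_2$, and \eqref{1:Dunkl} contains singular reflection terms.

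Several tools are adapted from other work. Conjugation by a square root of the weight appears in \cite{Be}. For $\kappa\ge0$, the Hermite expansions of Section 3 are due to R\"osler \cite{Ro}, and hypoellipticity to Mejjaoli and Trim\`eche \cite{MT}. Section 4 uses Agmon's weighted energy method \cite{Ag}. The approach to Dahlberg's theorem through Rellich's identity is due to Jerison and Kenig \cite{JK1,JK2}. We obtain the inequality that we need by translations, in the manner of Savar\'e \cite{Sa}. The level set argument of Section 6 follows Gehring \cite{Ge} and Caffarelli and Peral \cite{CP}.

\section{Reflection groups and Lipschitz domains}

We fix a bounded $W$-invariant open set $\Omega$ with Lipschitz boundary. Let $\delta(x)$ be the distance from $x$ to $\R^d\setminus\Omega$. For $x\in\Omega$, let $\hat x$ be a nearest boundary point. Positive constants $C,c$ depend only on $R$, $\kappa$, $\Omega$ and on parameters that have been fixed. The sign $\asymp$ denotes two-sided bounds with such constants. Functions are real-valued.

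We write $dw=w\,dx$, and $(f,g)$, $\|f\|$ for the inner product and norm of $L^2(dw)$. The number $N:=d+2\sum_{R_+}\kappa(\alpha)$ is positive by \eqref{1:w}. Let $WB(x,r)$ be the union of the images of the ball $B(x,r)$ under $W$, and put $B_r:=B(0,r)$, $I(x,r):=B(x,r)\cap\partial\Omega$. The symbol $\av$ denotes a mean value, with respect to $dw$ on balls and to $d\mu=w\,dS$ on subsets of $\partial\Omega$. We set
\[
u^*(x):=\Big(\sum_{\sigma\in W}u(\sigma x)^2\Big)^{1/2},\qquad
A_u(x,r):=\big(\av_{B(x,r)}(u^*)^2\big)^{1/2},\qquad a_u(x,r):=\frac{A_u(x,r)}r .
\]

Let $\D=(\D_1,\dots,\D_d)$. We recall from \cite{Du,DX} that $|\D(u\circ\sigma)|=|\D u|\circ\sigma$ for $\sigma\in W$, that $\Delta_\kappa$ commutes with $W$, and that
\begin{equation}\label{2:explicit}
\Delta_\kappa u=\Delta u+2\sum_{\alpha\in R_+}\kappa(\alpha)\Big(\frac{\ip{\nabla u}\alpha}{\ip\alpha x}-\frac{u-u\circ\sigma_\alpha}{\ip\alpha x^2}\Big).
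\end{equation}
If $\kappa\ge0$, then $(\D_jf,g)=-(f,\D_jg)$ for Schwartz functions and for compactly supported $C^1$ functions. This remains true under \eqref{1:w}. Indeed, with $\kappa+s$ in place of $\kappa$, both sides are holomorphic for $\operatorname{Re}s>0$, continuous at $s=0$, and equal for large real $s$.

The product rule reads
\begin{equation}\label{2:product}
\D_j(\eta f)=\eta\D_jf+f\partial_j\eta+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha_j\frac{\eta-\eta\circ\sigma_\alpha}{\ip\alpha x}\,f\circ\sigma_\alpha .
\end{equation}
If $\eta$ is invariant, then $\D(\eta f)=\eta\D f+f\nabla\eta$ and
\begin{equation}\label{2:comm}
[\Delta_\kappa,\eta]f=\sum_j\big(\D_j(f\partial_j\eta)+\partial_j\eta\,\D_jf\big)=f\Delta_\kappa\eta+2\ip{\nabla\eta}{\nabla f}.
\end{equation}
This commutator is skew-symmetric and vanishes off the support of $\eta$. By \eqref{2:product},
\begin{equation}\label{2:commbound}
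|[\Delta_\kappa,\eta]f|\le C\big(\|\nabla\eta\|_\infty|\D f|+\|\nabla^2\eta\|_\infty f^*\big).
\end{equation}

Let $H^1\subset L^2(dw)$ be the completion of $C_c^\infty(\R^d)$ in the norm $(\|f\|^2+\|\D f\|^2)^{1/2}$. For an invariant open set $O$, let $H^1_0(O)$ be the closure of $C_c^\infty(O)$. If $f\in H^1_0(O)$, then $f$ and $\D f$ vanish outside $O$. Bounded invariant Lipschitz functions $\eta$ multiply these spaces, with the same product rule, as one sees by mollifying $\eta$. We call $u$ a \emph{weak solution} in $O$ if it is locally in $L^2(O,dw)$ and $(u,\Delta_\kappa f)=0$ for all $f\in C_c^\infty(O)$. Every $C^2$ solution is a weak solution.

The hyperplanes $\alpha^\perp$ are called mirrors. For $z\in\R^d$ let $R_z:=R\cap z^\perp$. Define $W_z$, $w_z$, $N_z$, $\D^z$, $\Delta^z$, $(\cdot,\cdot)_z$ as above, with $R_z$ in place of $R$. The weight $w_z$ and the operators $\D^z$ are homogeneous. They are invariant under translation by any vector fixed by $W_z$, in particular by $z$. Since $w_z\asymp w$ near $z$, the weight $w_z$ again satisfies \eqref{1:w}. Only finitely many systems $R_z$ occur.

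We call $B=B(z,r)$ \emph{adapted} if every mirror meeting $B(z,2r)$ passes through $z$. On such a ball $w=h^2w_z$, where $h$ is smooth, $W_z$-invariant and satisfies $h\asymp h(z)>0$. To a function $u$ on $WB$ we associate the vector function
\[
U=Ju:=(h\cdot u\circ\sigma)_{\sigma\in W}\quad\text{on }B,\qquad |U|=hu^* .
\]
Formula \eqref{2:explicit} gives $J\Delta_\kappa u=\Delta^zU-VU$, where
\begin{equation}\label{2:V}
(VU)_\sigma:=\frac{\Delta^zh}h\,U_\sigma+2\sum_{\alpha\in R_+\setminus R_z}\kappa(\alpha)\frac{U_\sigma-U_{\sigma\sigma_\alpha}}{\ip\alpha x^2}.
\end{equation}
By symmetry and approximation, for $u\in L^2(WB,dw)$ and $f\in C_c^\infty(B)$,
\begin{equation}\label{2:transfer}
(U_\sigma,\Delta^zf)_z-((VU)_\sigma,f)_z=(u\circ\sigma,\Delta_\kappa(f/h)).
\end{equation}
Moreover $|\D^zU|\le Ch(z)(|\D u|^*+u^*/r)$. So if $u\in H_0^1(\Omega)$ and $\eta$ is a radial cutoff function in $B$, the components of $\eta U$ lie in the space $H^1_0(\Omega\cap B)$ formed with $R_z$. We \emph{rescale} an adapted ball to $B_1$ by substituting $z+rx$ for $x$. The new potential $r^2V(z+rx)$ and each of its derivatives are bounded on $B_1$, uniformly over all adapted balls.

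Next we choose coordinates near a point $y\in\partial\Omega$. There is a vector $e_0$ with the following cone property: $x+\tau\xi\in\Omega$ for all $x\in\overline\Omega$ near $y$, all $\xi$ near $e_0$ and all small $\tau>0$. The vectors $\sigma e_0$, $\sigma\in W_y$, have the same property. Taking one step after another, we see that their sum has it too. This sum is nonzero because $y\notin\Omega$. Let $e$ be its direction. Then $e$ is fixed by $W_y$, and in a small adapted ball about $y$ the set $\Omega$ agrees with
\begin{equation}\label{2:graph}
O=\{x'+te:\ x'\perp e,\ t>\varphi(x')\},
\end{equation}
where $\varphi$ is Lipschitz. After averaging, $\varphi$ is $W_y$-invariant. We call this ball a \emph{chart}. The weight $w_y$ does not depend on $t$. We fix finitely many charts and $r_0>0$ such that every ball $B(x,2r_0)$, $x\in\partial\Omega$, lies in one of them.

\begin{lemma}\label{2:gap}
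There is $K\ge1$ with the following property. Let $0<32Ks\le\tau$, and suppose that no mirror has distance from $x$ strictly between $s$ and $\tau$. Then there is $z$ with $|z-x|\le Ks$ such that $B(z,\tau/4)$ is adapted. If $x\in\partial\Omega$ and $\tau\le r_0$, we can take $z\in\partial\Omega$.
\end{lemma}
\begin{proof}
Let $z$ be the projection of $x$ on the intersection of the mirrors within distance $s$ of $x$, with $z=x$ if there are none. As there are finitely many sets of mirrors, $|z-x|\le Cs$. In the boundary case these mirrors contain the direction $e$ of a chart, so we can move $z$ along $e$, by at most $Cs$, to reach $\partial\Omega$. All other mirrors have distance at least $\tau-Ks>\tau/2$ from $z$.
\end{proof}

The distances from $x$ to the mirrors cut any interval into at most $|R_+|+1$ pieces. Hence, for all $x$ and $r$, there is an adapted ball $B(z,\tau)$ with
\begin{equation}\label{2:cover}
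B(x,cr)\subset B(z,\tau/4),\qquad B(z,\tau)\subset B(x,r).
\end{equation}
We can take $z\in\partial\Omega$ if $x\in\partial\Omega$ and $r\le r_0$. In particular, every ball lies in an adapted ball of comparable radius. Rescale that ball, and note that balls of a fixed radius in $B_1$ have $w_z$-measure bounded below. It follows that $dw$ is doubling: for some $\beta>0$,
\begin{equation}\label{2:doubling}
w(B(x,r))\le C(r/\rho)^\beta w(B(x,\rho)),\qquad 0<\rho\le r.
\end{equation}
Since $w\asymp w_y$ in a chart and $w_y$ does not depend on $t$, comparison with cylinders gives
\begin{equation}\label{2:mu}
\mu(I(x,r))\asymp w(B(x,r))/r,\qquad x\in\partial\Omega,\quad r\le2\diam\Omega .
\end{equation}
Thus $\mu$ is finite and doubling. Lebesgue's differentiation theorem therefore holds on $\partial\Omega$, as do the usual bounds for the Hardy--Littlewood maximal operator $M$.

The next lemma passes from adapted balls to arbitrary balls.

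\begin{lemma}\label{2:chain}
Let $x\in\partial\Omega$, $\rho\le r\le r_0$, $0<\theta\le1$ and $\Lambda\ge0$. Suppose that
\[
s^{-\theta}A_u(z,s)\le C_0\big(\tau^{-\theta}A_u(z,\tau)+\Lambda\big)
\]
whenever $z\in\partial\Omega$, $B(z,\tau)$ is adapted and $B(x,\rho)\subset B(z,s)\subset B(z,\tau)\subset B(x,r)$. Then $\rho^{-\theta}A_u(x,\rho)\le C(r^{-\theta}A_u(x,r)+\Lambda)$, where $C$ also depends on $C_0$.
\end{lemma}
\begin{proof}
Let $(s,\tau)$ be one of the at most $|R_+|+1$ pieces of $(\rho,r)$. It is enough to show that $s^{-\theta}A_u(x,s)\le C(\tau^{-\theta}A_u(x,\tau)+\Lambda)$. If $\tau<32Ks$, this follows from \eqref{2:doubling}. Otherwise take $z$ from Lemma \ref{2:gap}, and apply the hypothesis and \eqref{2:doubling} to $B(x,s)\subset B(z,2Ks)\subset B(z,\tau/4)\subset B(x,\tau)$.
\end{proof}

\section{Weyl's lemma}

Let $\Pi_n$ be the space of polynomials of degree at most $n$. Let $Y_n$ be the orthogonal complement of $\Pi_{n-1}e^{-|x|^2/2}$ in $\Pi_ne^{-|x|^2/2}\subset L^2(dw)$. The spaces $Y_n$ span a dense subspace, because $e^{-|x|^2}dw$ has exponential moments. The symmetric operator $L:=-\Delta_\kappa+|x|^2$ satisfies
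\[
L\big(Qe^{-|x|^2/2}\big)=\big(-\Delta_\kappa Q+2\ip x{\nabla Q}+NQ\big)e^{-|x|^2/2},
\]
so $L=2n+N$ on $Y_n$. For an integer $m$, let $X^m$ be the space of series $f=\sum f_n$, $f_n\in Y_n$, with
\[
\|f\|_{(m)}^2:=\sum_n(2n+N)^m\|f_n\|^2<\infty .
\]
Schwartz functions lie in every $X^m$, and $X^1$ is compactly embedded in $X^0=L^2(dw)$. For Schwartz functions and for compactly supported $f\in H^1$,
\begin{equation}\label{3:form}
\|f\|_{(1)}^2=\|\D f\|^2+\|\,|x|f\|^2\ge N\|f\|^2 .
\end{equation}
We need three further properties.

(a) The operators $\D_j$ and $x_j$ are bounded from $X^{m+1}$ to $X^m$. Indeed, they raise the degree by at most one and are skew-symmetric or symmetric, so they map $Y_n$ into $Y_{n-1}+Y_n+Y_{n+1}$. By \eqref{3:form} their norms on $Y_n$ are at most $(2n+N)^{1/2}$.

(b) Multiplication by $\eta\in C_c^\infty(B_1)$ is bounded on $X^m$, with a norm controlled by finitely many derivatives of $\eta$. For $m\ge0$ this follows by induction from \eqref{2:product}, (a) and
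\[
\|\eta f\|_{(m+1)}=\|L(\eta f)\|_{(m-1)}\le C\sum_j\big(\|\D_j(\eta f)\|_{(m)}+\|\eta x_jf\|_{(m)}\big),
\]
since $W$ acts isometrically. For $m<0$ it follows by duality.

(c) Given $j$, restriction maps $X^m$ boundedly into $C^j(\overline{B_1})$ if $m$ is large. To see this we use Kellogg's inequality \cite{Ke}: $\sup_{B_1}|\nabla Q|\le n^2\sup_{B_1}|Q|$ for $Q\in\Pi_n$. For $n\ge1$ it shows that $|Q|\ge\frac12\sup_{B_1}|Q|$ on some ball of radius $cn^{-2}$ in $B_1$. By \eqref{2:doubling}, $\sup_{B_1}|Q|\le Cn^\beta\|Qe^{-|x|^2/2}\|$. Using Kellogg's inequality again, we get $\|f_n\|_{C^j(B_1)}\le C(n+1)^{\beta+2j}\|f_n\|$, and we can sum over $n$.

\begin{lemma}\label{3:weyl}
Let $V$ be a matrix function on $B_1$ with bounded derivatives of all orders. If $U\in L^2(B_1,dw)$ satisfies $\Delta_\kappa U=VU$ weakly in $B_1$, then $U$ is smooth and $\|U\|_{C^2(B_{1/2})}\le C\|U\|$. The constant depends on $V$ only through the bounds for its derivatives.
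\end{lemma}
\begin{proof}
Let $\eta,\zeta\in C_c^\infty(B_1)$ be radial, with $\zeta=1$ near the support of $\eta$. Testing against the spaces $Y_n$ gives
\[
L(\eta U)=(|x|^2-V)\eta\,\zeta U-[\Delta_\kappa,\eta](\zeta U).
\]
By (a), (b) and \eqref{2:comm}, $\|\eta U\|_{(m+1)}\le C\|\zeta U\|_{(m)}$. We iterate from $m=0$ and apply (c).
\end{proof}

\begin{lemma}\label{3:interior}
A weak solution $u$ in $WB(x,r)$ is smooth, and
\[
u^*(x)+r|\nabla u(x)|\le C\av_{B(x,r)}u^*\le CA_u(x,r).
\]
\end{lemma}
\begin{proof}
Choose an adapted ball as in \eqref{2:cover}, with $r/2$ in place of $r$, and rescale it. By \eqref{2:transfer}, Lemma \ref{3:weyl} for $R_z$ applies to $Ju$. This gives smoothness near $x$, and likewise near every other point. It also gives the bound $CA_u(x,r)$.

To lower the exponent, put $\rho(y):=(r/2-|y-x|)/2$, and let $y$ maximize $\rho^\beta u^*$ on $B(x,r/2)$. Then $u^*\le2^\beta u^*(y)$ on $B(y,\rho(y))$. Therefore
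\[
u^*(y)^2\le CA_u(y,\rho(y))^2\le Cu^*(y)\,(r/\rho(y))^\beta\av_{B(x,r)}u^* .
\]
Hence $u^*\le C\av_{B(x,r)}u^*$ on $B(x,r/4)$, and we apply the first bound on this ball.
\end{proof}

\section{Hardy's inequalities}

Inequality \eqref{3:form} gives $\|\D f\|^2\ge\frac N2\|f\|^2$ if $f$ is supported where $|x|^2\le N/2$. By dilation, $\|f\|\le C\|\D f\|$ on $H^1_0(\Omega)$. In a chart we have $|\partial_ef|\le|\D f|+Cf^*$, because $\ip\alpha e=0$ for $\alpha\in R_y$. We multiply $f$ by a cutoff function and apply the one-dimensional Hardy inequality on lines parallel to $e$, along which $w_y$ is constant. Summing over the charts, we obtain
\begin{equation}\label{4:hardy}
\|f/\delta\|\le C\|\D f\|,\qquad f\in H^1_0(\Omega).
\end{equation}

For $F\in L^2(\Omega,dw)$, extended by zero, define $v=GF\in H^1_0(\Omega)$ by $(\D v,\D f)=(F,f)$ for all $f\in H^1_0(\Omega)$. The operator $G$ is symmetric, and \eqref{4:hardy} gives
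\begin{equation}\label{4:green}
\|v/\delta\|+\|\D v\|\le C\|\delta F\| .
\end{equation}
Let $\V(x,r)$ be the set of all $GF$ such that $F=0$ on $WB(x,r)$. To prove that these functions decay at the boundary we use a second Hardy inequality.

We say that $\Omega$ satisfies the \emph{exterior ball condition} if, for some $\rho_0>0$, every boundary point lies on the boundary of a ball of radius $\rho_0$ disjoint from $\Omega$. Convex domains satisfy this condition.

\begin{lemma}\label{4:point}
If $r_0$ is small enough, there is $\theta\in(0,1]$ with the following property. For each $z\in\partial\Omega$ there is $b>0$, depending only on $R_z$, such that $b\ge N_z/2-1+\theta$ and
\begin{equation}\label{4:hardy2}
b^2\int\Big(1-\frac{|x-z|}{2r_0}\Big)\frac{f^2}{|x-z|^2}\,dw_z\le\|\D^zf\|_z^2,\qquad f\in C_c^\infty(\Omega\cap B(z,r_0)).
\end{equation}
Under the exterior ball condition we can take $\theta=1$.
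\end{lemma}
\begin{proof}
We translate $z$ to the origin and drop the index $z$. The weight does not depend on the chart variable $t$, so it is locally integrable on $e^\perp$. This implies $N>1$.

By \eqref{2:explicit}, $\Delta_\kappa=\partial_r^2+(N-1)r^{-1}\partial_r+r^{-2}\Delta_S$ in polar coordinates. Here $\Delta_S$ acts on the unit sphere $S$ and is symmetric with respect to $w\,dS$. For a homogeneous polynomial $Q$ of degree $n$ we have $\Delta_SQ=\Delta_\kappa Q-n(n+N-2)Q$ on $S$. Orthogonalizing by degree as in Section 3, we diagonalize $-\Delta_S$ with eigenvalues $n(n+N-2)$. So $-\Delta_S\ge N-1$ on functions of mean zero. Writing $f(r\xi)=r^{1-N/2}\phi(\log r,\xi)$, we have
\begin{equation}\label{4:polar}
\begin{gathered}
\|\D f\|^2=\int_\R\int_S\big((\partial_\tau\phi)^2+(\tfrac N2-1)^2\phi^2-\phi\Delta_S\phi\big)w\,dS\,d\tau,\\
\int\frac{f^2}{|x|^2}\,dw=\int_\R\int_S\phi^2w\,dS\,d\tau .
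\end{gathered}
\end{equation}
Each $\phi(\tau,\cdot)$ vanishes on a cap of fixed aperture. Its relative measure is at least some $c_0\in(0,1)$. By the Cauchy--Schwarz inequality, the part of $\phi(\tau,\cdot)$ with mean zero carries at least the fraction $c_0$ of the squared norm. Thus \eqref{4:hardy2} holds with $b^2=(N/2-1)^2+c_0(N-1)$. This proves the first statement.

Suppose next that $f$ is supported in a half-space $\ip xy>0$, where $y\ne0$ is fixed by $W$. Its odd extension across $y^\perp$ has mean zero on every sphere. Since $(N/2-1)^2+N-1=N^2/4$, we get
\begin{equation}\label{4:half}
\|\D f\|^2\ge\frac{N^2}4\int\frac{f^2}{|x|^2}\,dw .
\end{equation}

Finally, assume the exterior ball condition. Then $|x|^2>\ip x{y_0}$ on $\Omega$ for some $y_0$ with $|y_0|=2\rho_0$. The interior cone about $e$ forces $\ip e{y_0}\le-c$. Let $y$ be the average of $y_0$ over the group. Then $y$ is fixed, $|y|\ge c$, and $|x|^2>\ip xy$ on $\Omega$. The inversion $\iota(x)=y+|y|^2(x-y)/|x-y|^2$ maps $\Omega$ into $\ip xy>0$, and $|\iota(x)-y|/|\iota(x)|=|y|/|x|$. In polar coordinates centered at $y$, the Kelvin transform $f\mapsto(|y|/|x-y|)^{N-2}f\circ\iota$ is a reflection in the variable $\tau$ of \eqref{4:polar}. Applying \eqref{4:half} to the transform, we obtain
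\[
\|\D f\|^2\ge\frac{N^2}4\int\frac{|y|^2f^2}{|x-y|^2|x|^2}\,dw\ge\frac{N^2}4\int\Big(1-\frac{2|x|}{|y|}\Big)\frac{f^2}{|x|^2}\,dw .
\]
For $4r_0\le c$ this gives \eqref{4:hardy2} with $b=N/2$.
\end{proof}

From now on $r_0$ and $\theta$ are as in Lemma \ref{4:point}.

\begin{theorem}\label{4:decay}
If $x\in\partial\Omega$, $\rho\le r\le r_0$ and $v\in\V(x,r)$, then
\begin{equation}\label{4:decay1}
A_v(x,\rho)\le C(\rho/r)^\theta A_v(x,r).
\end{equation}
If $y\in\Omega$, $r\le\diam\Omega$ and $v\in\V(y,r)$, then
\begin{equation}\label{4:decay2}
v^*(y)\le C(\delta(y)/r)^\theta A_v(y,r).
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{2:chain} it suffices to prove \eqref{4:decay1} for an adapted ball $B(z,r)$. We rescale it and let $U$ be the rescaled function $Jv$. Let $\psi$ be a radial Lipschitz function with compact support in $B_1$. Testing $\Delta^zU=VU$ with $\psi^2U$ gives the energy identity
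\begin{equation}\label{4:energy}
\|\D^z(\psi U)\|_z^2=\int\big(|\nabla\psi|^2|U|^2-\psi^2\ip{VU}U\big)dw_z .
\end{equation}

For $\rho\le\frac12$ choose $\psi=\eta\max(|x|,\rho)^{-b}$, where $\eta$ is a cutoff function equal to $1$ on $B_{1/2}$. Inequality \eqref{4:hardy2} extends to $\psi U$ by Fatou's lemma. So the left-hand side of \eqref{4:energy} is at least $b^2\int(1-|x|/2)|x|^{-2}\psi^2|U|^2dw_z$. We have $\nabla\psi=0$ on $B_\rho$. For $\rho<|x|<\frac12$ we have $|\nabla\psi|=b\psi/|x|$, so the leading terms cancel there. What remains is
\[
\rho^{-2b}\int_{B_\rho}\frac{|U|^2}{|x|^2}\,dw_z\le C\int_{B_1}\max(|x|,\rho)^{-2b-1}|U|^2dw_z .
\]
With $\Phi(\rho):=\rho^{-2b-2}\int_{B_\rho}|U|^2dw_z$ this implies
\[
\Phi(\rho)\le C\Phi(1)+C\int_\rho^1\Phi(\tau)\,d\tau ,
\]
which is trivial for $\rho>\frac12$. Gronwall's inequality gives $\Phi(\rho)\le C\Phi(1)$. Since $w_z(B_\rho)=\rho^{N_z}w_z(B_1)$ and $2b+2-N_z\ge2\theta$, we obtain \eqref{4:decay1}.

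In \eqref{4:decay2} we may assume $r\le r_0$, by doubling. If $\delta(y)\ge r/8$, we use Lemma \ref{3:interior}. Otherwise that lemma gives $v^*(y)\le CA_v(\hat y,2\delta(y))$, and we apply \eqref{4:decay1} in $B(\hat y,r/2)$.
\end{proof}

\section{Rellich's inequality}

We first consider a set $O$ of the form \eqref{2:graph}, where $e$ and $\varphi$ are invariant under the whole group. Then $\ip e\D=\partial_e$, and translations along $e$ are unitary and commute with $\D$. A compactly supported function in $H^1$ that vanishes outside $O$ lies in $H^1_0(O)$, because it is the limit of its translates.

\begin{lemma}\label{5:graph}
Let $\ell$ be the Lipschitz constant of $\varphi$. Let $v\in H^1_0(O)$ and $F\in L^2(O,dw)$ satisfy $(\D v,\D f)=(F,f)$ for $f\in H^1_0(O)$. Then there is a function $\gamma$ on $\partial O$ such that
\[
(F,f)-(\D v,\D f)=\int_{\partial O}\gamma f\,w\,dS\quad\text{for }f\in C_c^\infty(\R^d),\qquad
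\int_{\partial O}\gamma^2w\,dS\le2\sqrt{1+\ell^2}\,(F,\partial_ev).
\]
\end{lemma}
\begin{proof}
For $\tau>0$ let $v_\tau(x):=v(x-\tau e)$ and $O_\tau:=\{0<t-\varphi(x')<\tau\}$. Then $v_\tau\in H^1_0(O)$, $\|\D v_\tau\|=\|\D v\|$, and $\D v_\tau=0$ on $O_\tau$. Hence
\[
\int_{O_\tau}|\D v|^2dw\le\|\D(v-v_\tau)\|^2=2(\D v,\D(v-v_\tau))=2(F,v-v_\tau)=2\tau(F,\partial_ev)+o(\tau).
\]
Let $\chi:=\min(1,(t-\varphi)_+/\tau)$. Since $\chi f\in H^1_0(O)$, we may replace $f$ by $(1-\chi)f$ in $(F,f)-(\D v,\D f)$. This expression therefore equals $\int_{O_\tau}f\ip{\D v}{\nabla\chi}\,dw+o(1)$ as $\tau\to0$. By the Cauchy--Schwarz inequality, its square is at most
\[
2(F,\partial_ev)\int_{e^\perp}f(x'+\varphi(x')e)^2(1+|\nabla\varphi|^2)\,w\,dx'\le2\sqrt{1+\ell^2}\,(F,\partial_ev)\int_{\partial O}f^2w\,dS .
\]
The Riesz representation theorem completes the proof.
\end{proof}

We return to $\Omega$. The following lemma defines the inner normal derivative $\partial_\nu v$. We abbreviate $(\partial_\nu v)^*$ to $\partial_\nu^*v$.

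\begin{lemma}\label{5:normal}
For every $v=GF$ there is a unique $\partial_\nu v\in L^2(\mu)$ such that
\begin{equation}\label{5:green}
(F,f)+(v,\Delta_\kappa f)=\int_{\partial\Omega}f\,\partial_\nu v\,d\mu,\qquad f\in C_c^\infty(\R^d).
\end{equation}
If $x\in\partial\Omega$, $r\le r_0$ and $v\in\V(x,r)$, then
\begin{equation}\label{5:rellich}
\av_{I(x,r/2)}(\partial_\nu^*v)^2\le Ca_v(x,r)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Take a chart with center $y$ and a radial cutoff function $\eta$ in it. By \eqref{2:transfer}, the function $\eta hv$ satisfies the hypothesis of Lemma \ref{5:graph} for $R_y$, with right-hand side
\[
\eta hF-\eta(VJv)_1-[\Delta^y,\eta](hv).
\]
By \eqref{2:commbound} and \eqref{4:green}, this has norm at most $C\|F\|$. Also $\|\partial_e(\eta hv)\|_y\le C\|\D v\|$. If $f$ is supported where $\eta=1$, the test function $hf$ gives \eqref{5:green} with $\partial_\nu v=\gamma/h$. A partition of unity yields \eqref{5:green} in general, together with
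\begin{equation}\label{5:global}
\|\partial_\nu v\|_{L^2(\mu)}^2\le C\|F\|\,\|\D v\| .
\end{equation}

Now let $v\in\V(x,r)$ and $E^2:=\int_{WB(x,r)}v^2dw$. For invariant cutoff functions $\zeta$ supported in $WB(x,r)$, testing with $\zeta^2v$ gives $\|\D(\zeta v)\|=\|v\nabla\zeta\|$. So the norm of $\D v$ on $WB(x,3r/4)$ is at most $CE/r$. Let $\eta$ be invariant, equal to $1$ on $WB(x,r/2)$ and supported in $WB(x,3r/4)$, with $|\nabla^j\eta|\le Cr^{-j}$. Inserting $\eta f$ in \eqref{5:green}, we see that $\eta v=G(-[\Delta_\kappa,\eta]v)$ and $\partial_\nu(\eta v)=\eta\partial_\nu v$. By \eqref{5:global} and \eqref{2:commbound}, $\|\eta\partial_\nu v\|^2_{L^2(\mu)}\le Cr^{-3}E^2$. In view of \eqref{2:mu}, this is \eqref{5:rellich}.
\end{proof}

The next two lemmas are proved by compactness. Let $B(z_n,r_n)$ be adapted balls with $z_n\in\partial\Omega$ and $r_n\le r_0$. Let $v_n\in\V(z_n,r_n)$ with $A_{v_n}(z_n,r_n)>0$. Passing to subsequences freely, we may assume that $R_{z_n}$ is a fixed system, whose objects we mark with the index $z$. With $J$ and $h$ belonging to the $n$th ball, put
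\begin{equation}\label{5:blowup}
U_n(x):=\frac{(Jv_n)(z_n+r_nx)}{h(z_n)A_{v_n}(z_n,r_n)},\qquad x\in B_1 .
\end{equation}
Then $\|U_n\|_z\asymp1$. By \eqref{2:transfer} and \eqref{5:green}, we have weakly in $B_1$
\begin{equation}\label{5:measure}
\Delta^zU_n-V_nU_n=\gamma_nw_z\,dS,\qquad|\gamma_n(x)|\asymp\frac{\partial_\nu^*v_n(z_n+r_nx)}{a_{v_n}(z_n,r_n)},
\end{equation}
where $dS$ is carried by the rescaled boundary. By \eqref{4:energy}, $\eta U_n$ is bounded in $H^1$, and hence in $X^1$, for every radial cutoff function $\eta$ in $B_1$. So we may assume that $\eta U_n\to\eta U$ weakly in $H^1$ and strongly in $L^2(dw_z)$ for all such $\eta$. We may also assume that $V_n\to V$ with all derivatives.

The first lemma is a converse of \eqref{5:rellich}. It takes the place of the comparison principle.

\begin{lemma}\label{5:converse}
If $x\in\partial\Omega$, $\rho\le r\le r_0$ and $v\in\V(x,r)$, then
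\begin{equation}\label{5:conv1}
a_v(x,\rho)\le Ca_v(x,r)+C\sup_{\rho\le\tau\le r}\av_{I(x,\tau)}\partial_\nu^*v .
\end{equation}
Moreover, $\limsup_{\rho\to0}a_v(x,\rho)\le CM(\partial_\nu^*v)(x)$.
\end{lemma}
\begin{proof}
We claim that there are $\lambda\in(0,\frac12)$ and $C_1$ such that
\begin{equation}\label{5:step}
a_v(z,\lambda r)\le\tfrac12a_v(z,r)+C_1\av_{I(z,r)}\partial_\nu^*v
\end{equation}
for all adapted balls with $z\in\partial\Omega$, $r\le r_0$, and all $v\in\V(z,r)$.

Fix $\lambda$, and suppose that \eqref{5:step} with $C_1=n$ fails for $z_n,r_n,v_n$. Form \eqref{5:blowup}. By doubling, the ratios $a_{v_n}(z_n,\lambda r_n)/a_{v_n}(z_n,r_n)$ are bounded, so the total variation of the measures in \eqref{5:measure} tends to zero. Hence $\Delta^zU=VU$ in all of $B_1$. Each $U_n$ vanishes on an exterior cone of fixed aperture, so $U$ vanishes on an open cone with vertex $0$. By Lemma \ref{3:weyl}, $U$ is smooth, $U(0)=0$, $\nabla U(0)=0$ and $|U(x)|\le C|x|^2$ on $B_{1/2}$. On the other hand, the failure of \eqref{5:step} makes the mean of $|U|^2$ over $B_\lambda$ at least $c\lambda^2$. Thus $c\lambda^2\le C\lambda^4$, with constants independent of $\lambda$. This is false for small $\lambda$, and the claim follows.

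Iterating \eqref{5:step}, we find $\varepsilon>0$ such that, on adapted balls,
\[
a_v(z,\rho)\le C(\rho/r)^\varepsilon a_v(z,r)+C\sup_{\rho\le\tau\le r}\av_{I(z,\tau)}\partial_\nu^*v .
\]
Small balls about $x$ are adapted, so this proves the second statement. For the first, let $\Lambda$ be the supremum in \eqref{5:conv1}. If $B(x,\rho)\subset B(z,\tau)\subset B(x,r)$, then $I(z,\tau)\subset I(x,\min(2\tau,r))$, so $\av_{I(z,\tau)}\partial_\nu^*v\le C\Lambda$. Now Lemma \ref{2:chain} applies with exponent $1$.
\end{proof}

The second lemma uses the exact constant in Lemma \ref{5:graph}.

\begin{lemma}\label{5:C1}
Let $\Omega$ be of class $C^1$. There is a constant $K_1$, and for each $\varepsilon>0$ a radius $r_\varepsilon>0$, such that
\[
\av_{I(x,r/2)}\big(\partial_\nu^*v-K_1a_v(x,r)\big)_+^2\le\varepsilon\,a_v(x,r)^2
\]
whenever $x\in\partial\Omega$, $r\le r_\varepsilon$ and $v\in\V(x,r)$.
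\end{lemma}
\begin{proof}
By \eqref{2:cover}, $I(x,r/2)$ is covered by boundedly many sets $I(z,\tau/4)$, where $z\in\partial\Omega$, $\tau\asymp r$ and $B(z,\tau)\subset B(x,r)$ is adapted. So it suffices to treat adapted balls, with $r/4$ in place of $r/2$. Arguing by contradiction, we take a sequence \eqref{5:blowup} with $r_n\to0$ and $z_n\to y$. We have to show that
\begin{equation}\label{5:goal}
\int_{B_{1/4}}(|\gamma_n|-K_0)_+^2\,w_z\,dS\to0
\end{equation}
for some $K_0$ independent of the sequence.

Let $e$ be the inner normal at $y$. It is fixed by $W_y$, which contains $W_z$. In $B_1$ the rescaled domains have the form \eqref{2:graph}, with $W_z$-invariant functions $\varphi_n$ that vanish at $0$ and have Lipschitz constants $\ell_n\to0$. Thus $U=0$ for $t<0$, $\eta U\in H^1_0(\{t>0\})$, and $\Delta^zU=VU$ for $t>0$.

The limit $V$ does not depend on $t$. Indeed, by \eqref{2:V}, $V_n$ is built from the functions $r_n/l_\alpha$ and $l_\alpha/l_\alpha(0)$, where $l_\alpha(x)=\ip\alpha{z_n+r_nx}$ and $\alpha\notin R_z$. For $\alpha\in R_y$ they do not depend on $t$. For the other roots they converge to $0$ and $1$, with all derivatives. It follows that the extension of $U|_{t>0}$ which is odd in $t$ solves the same system weakly in $B_1$: the odd part of a test function, restricted to $t>0$, lies in $H^1_0(\{t>0\})$. By Lemma \ref{3:weyl}, $U|_{t>0}$ is smooth up to $t=0$, and its gradient is bounded on $B_{1/2}$ by a constant $K_0$ independent of the sequence.

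Identity \eqref{4:energy} holds for $U_n$ and for $U$, and the right-hand sides converge. Hence $\eta U_n\to\eta U$ strongly in $H^1$ for every $\eta$. Now let $\eta=1$ on $B_{1/4}$. Lemma \ref{5:graph} applies to the components of $\eta U_n$, with boundary function $\eta\gamma_n$ and right-hand side $F_n=-\eta V_nU_n-[\Delta^z,\eta]U_n$. The $F_n$ converge in $L^2(dw_z)$ to the function $F$ that equals $-\Delta^z(\eta U)$ for $t>0$ and vanishes for $t<0$.

Regard $\eta\gamma_n$ as an element of $L^2(e^\perp,w_z\,dx')$. The two formulas of Lemma \ref{5:graph} show that it converges weakly to $\gamma:=\eta\,\partial_eU|_{t=0+}$ and that
\[
\limsup_{n\to\infty}\int|\eta\gamma_n|^2w_z\,dx'\le2(F,\partial_e(\eta U))_z=\int|\gamma|^2w_z\,dx' .
\]
The last equality is an integration by parts, since $\Delta^z$ is $\partial_t^2$ plus a Dunkl Laplacian in $x'$, and $\eta U=0$ at $t=0$. Hence the convergence is strong, and \eqref{5:goal} follows.
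\end{proof}

\section{A reverse H\"older inequality}

We now raise the exponent in \eqref{5:rellich}.

\begin{theorem}\label{6:RH}
There is $q>2$ such that
\begin{equation}\label{6:rh}
\big(\av_{I(x_0,r/2)}(\partial_\nu^*v)^q\big)^{1/q}\le Ca_v(x_0,2r)
\end{equation}
whenever $x_0\in\partial\Omega$, $2r\le r_0$ and $v\in\V(x_0,2r)$. If $\Omega$ is of class $C^1$, every finite $q$ is allowed. Under the exterior ball condition $q=\infty$ is allowed.
\end{theorem}
\begin{proof}
Put $\Lambda:=a_v(x_0,2r)$; we may assume $\Lambda>0$. Under the exterior ball condition $\theta=1$, so \eqref{4:decay1} gives $a_v(x,\rho)\le C\Lambda$ for $x\in I(x_0,r/2)$ and $\rho\le r$. Then \eqref{5:rellich} and differentiation prove the claim.

In general let
\[
\vartheta(x):=(1-|x-x_0|/r)_+,\qquad \rho_x:=r\vartheta(x)/2,\qquad m:=1+\beta/2,\qquad g:=\vartheta^m\partial_\nu^*v .
\]
Let $x\in I(x_0,r)$. On $B(x,\rho_x)$ we have $\vartheta\asymp\vartheta(x)$. By \eqref{2:doubling}, $\vartheta(x)^ma_v(x,\tau)\le C\Lambda$ for $\rho_x/5\le\tau\le2\rho_x$. By \eqref{5:rellich} there is $\lambda_0=C\Lambda$ such that $\av_{I(x,\tau)}g\le\lambda_0$ for $\rho_x/10\le\tau\le\rho_x$.

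Let $\lambda\ge\lambda_0$. For almost every $x$ with $g(x)>\lambda$ we can therefore choose $s\le\rho_x/10$ such that
\[
\av_{I(x,s)}g>\lambda,\qquad\av_{I(x,\tau)}g\le\lambda\quad\text{for }2s\le\tau\le\rho_x .
\]
The first inequality gives $\lambda\mu(I(x,s))\le2\int_{I(x,s)\cap\{g>\lambda/2\}}g\,d\mu$. The second and Lemma \ref{5:converse} give $\vartheta(x)^ma_v(x,10s)\le C\lambda$. Hence, by \eqref{5:rellich},
\begin{equation}\label{6:local}
\int_{I(x,5s)\cap\{g>K_2\lambda\}}g^2d\mu\le E\lambda^2\mu(I(x,s))
\end{equation}
with $K_2=1$ and a constant $E$. If $\Omega$ is of class $C^1$ and $r\le r_\varepsilon$, we use Lemma \ref{5:C1} instead. It gives \eqref{6:local} with $E=C\varepsilon$, where $K_2\ge1$ and $C$ are independent of $\varepsilon$. In both cases Vitali's covering lemma yields
\[
\int_{\{g>K_2\lambda\}}g^2d\mu\le2E\lambda\int_{\{g>\lambda/2\}}g\,d\mu,\qquad\lambda\ge\lambda_0 .
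\]

We multiply by $(q-2)\lambda^{q-3}$ and integrate over $\lambda_0<\lambda<n$. With $g_n:=\min(g/K_2,n)$ we obtain
\[
\int g^2g_n^{q-2}d\mu\le\lambda_0^{q-2}\int g^2d\mu+4E(2K_2)^{q-2}\,\frac{q-2}{q-1}\int g^2g_n^{q-2}d\mu .
\]
The factor before the last integral is at most $\frac12$ if $q$ is close to $2$. In the $C^1$ case we achieve this for any given $q$ by the choice of $\varepsilon$. We absorb that term and let $n\to\infty$. Since $\int g^2d\mu\le C\Lambda^2\mu(I(x_0,r))$ by \eqref{5:rellich}, we arrive at \eqref{6:rh}. The restriction $r\le r_\varepsilon$ is removed by covering with smaller balls.
\end{proof}

\section{A Dirichlet problem for Lipschitz domains}

Fix any aperture $\omega>1$. For $\xi\in\partial\Omega$ put
\[
\Gamma(\xi):=\{x\in\Omega:|x-\xi|<\omega\delta(x)\},\qquad\NT u(\xi):=\sup_{\Gamma(\xi)}|u| .
\]
A nontangential limit at $\xi$ is a limit within $\Gamma(\xi)$. Let $q$ be an exponent allowed in Theorem \ref{6:RH}, and let $q'\in[1,2)$ be its conjugate.

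For $f\in C_c^\infty(\R^d)$ define $Pf:=f+G(\Delta_\kappa f|_\Omega)$ on $\Omega$. By Lemma \ref{3:interior} this is a smooth solution of \eqref{1:Dunkl}. The symmetry of $G$ and \eqref{5:green} give
\begin{equation}\label{7:dual}
(\psi,Pf)=\int_{\partial\Omega}f\,\partial_\nu(G\psi)\,d\mu,\qquad\psi\in L^2(\Omega,dw).
\end{equation}
In particular, $Pf$ depends only on the restriction of $f$ to $\partial\Omega$.

\begin{lemma}\label{7:poisson}
For $f\in C_c^\infty(\R^d)$ and $x\in\Gamma(\xi)$,
\begin{equation}\label{7:estimate}
|Pf(x)|\le C\sum_{j=0}^\infty2^{-j\theta}\big(\av_{I(\xi,2^j\delta(x))}(f^*)^{q'}\big)^{1/q'} .
\end{equation}
Moreover, $Pf(x)-f(x)\to0$ uniformly as $\delta(x)\to0$.
\end{lemma}
\begin{proof}
Put $\rho_j:=2^j\delta(x)$ and $m_j:=w(B(x,\rho_j))$. Let $Z_0:=WB(x,\rho_0)$ and $Z_j:=WB(x,\rho_j)\setminus WB(x,\rho_{j-1})$ for $j\ge1$. Only the sets with $\rho_j\le2\diam\Omega$ can meet $\overline\Omega$. Consider functions $\psi$ supported in $WB(x,\rho_0/2)$ with $\|\psi\|\le m_0^{-1/2}$. They satisfy $\int|\psi|\,dw\le C$, and for every $u$ we have
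\begin{equation}\label{7:test}
A_u(x,\rho_0/2)\le C\sup_\psi|(\psi,u)| .
\end{equation}

We claim that $v:=G\psi$ satisfies
\begin{equation}\label{7:annulus}
\|v\|_{L^2(Z_j,dw)}\le C2^{-j\theta}\rho_j^2m_j^{-1/2}.
\end{equation}
Note that $\delta\le2\rho_j$ on $WB(x,\rho_j)$. For $j=0$ the claim follows from \eqref{4:green}. Let $j\ge1$, and let $F$ be supported in $\Omega\cap Z_j$. For $y\in B(x,\rho_0/2)$ we have $GF\in\V(y,\rho_j/4)$. By \eqref{4:decay2} and \eqref{4:green},
\[
(GF)^*(y)\le C2^{-j\theta}A_{GF}(y,\rho_j/4)\le C2^{-j\theta}\rho_j^2m_j^{-1/2}\|F\| .
\]
Since $(v,F)=(\psi,GF)$, this proves \eqref{7:annulus}.

The set $Z_0$ does not meet $\partial\Omega$. For $j\ge1$ cover $Z_j\cap\partial\Omega$ by boundedly many sets $I(z,c\rho_j/4)$ centered in it, where $c\le\frac14$ is so small that $c\rho_j\le r_0$. Each $WB(z,c\rho_j)$ lies in $Z_{j-1}\cup Z_j\cup Z_{j+1}$, and $\psi$ vanishes on it. By \eqref{7:annulus} and \eqref{2:mu},
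\[
a_v(z,c\rho_j)\le C2^{-j\theta}\rho_j/m_j\le C2^{-j\theta}/\mu(I(\xi,\rho_j)).
\]
Theorem \ref{6:RH} and H\"older's inequality now give
\[
\int_{Z_j\cap\partial\Omega}|f\,\partial_\nu v|\,d\mu\le C2^{-j\theta}\big(\av_{I(\xi,(1+\omega)\rho_j)}(f^*)^{q'}\big)^{1/q'} .
\]
We sum over $j$. Together with \eqref{7:dual}, \eqref{7:test} and Lemma \ref{3:interior}, this proves \eqref{7:estimate}.

In the rest of the proof constants may depend on $f$. By \eqref{7:annulus},
\[
|(\psi,Pf-f)|=|(v,\Delta_\kappa f)|\le C\sum_{\rho_j\le2\diam\Omega}2^{-j\theta}\rho_j^2\le C\rho_0^\theta .
\]
So $A_{Pf-f}(x,\rho_0/2)\le C\rho_0^\theta$. The function $Pf$ is bounded by \eqref{7:estimate}, and Lemma \ref{3:interior} gives $|\nabla(Pf-f)|\le C/\rho_0$ on $B(x,\rho_0/2)$. Averaging over $B(x,\varepsilon\rho_0)$, we find
\[
|Pf(x)-f(x)|\le C\varepsilon+C\varepsilon^{-\beta/2}\delta(x)^\theta,\qquad0<\varepsilon<\tfrac12 .
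\]
The second statement follows.
\end{proof}

By \eqref{7:estimate} and Lemma \ref{3:interior}, $P$ extends by continuity to a map from $L^{q'}(\mu)$ to smooth solutions, with the topology of locally uniform convergence. Estimate \eqref{7:estimate} persists. So does \eqref{7:dual} for $\psi\in C_c^\infty(\Omega)$, because then $\partial_\nu(G\psi)\in L^q(\mu)$ by Theorem \ref{6:RH}.

We turn to uniqueness. Let $S_\tau:=\{\tau\le\delta\le2\tau\}$, $1\le p<\infty$ and $0<c\le1$. Suppose that $|u(y)|\le g(\xi)$ whenever $y\in S_\tau$ and $\xi\in I(\hat y,c\tau)$. Averaging over $\xi$ and using Fubini's theorem and \eqref{2:mu}, we obtain
\begin{equation}\label{7:layer}
\int_{S_\tau}|u|^pdw\le C\tau\int_{\partial\Omega}g^pd\mu .
\end{equation}
Let $\NT_\tau u$ be defined like $\NT u$, with the supremum restricted to $\delta<\tau$. Summing \eqref{7:layer} over dyadic layers gives
\begin{equation}\label{7:layer2}
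[u]_{p,\tau}:=\Big(\frac1\tau\int_{\{0<\delta<\tau\}}|u|^pdw\Big)^{1/p}\le C\|\NT_\tau u\|_{L^p(\mu)} .
\end{equation}
We put $[u]_p:=\liminf_{\tau\to0}[u]_{p,\tau}$.

\begin{lemma}\label{7:unique}
Let $q'\le p<\infty$, and let $u\in C^2(\Omega)$ solve \eqref{1:Dunkl}. If $[u]_p=0$, then $u=0$. If $p>1$ and $[u]_p<\infty$, then $u=Pf$ for some $f$ with $\|f\|_{L^p(\mu)}\le C[u]_p$.
\end{lemma}
\begin{proof}
By Lemma \ref{3:interior}, $u$ is smooth. Let $\psi\in C_c^\infty(\Omega)$ and $v:=G\psi$. Choose a smooth invariant function $\chi$ with $\chi=0$ for $\delta\le\tau$, $\chi=1$ for $\delta\ge2\tau$, and $|\nabla^j\chi|\le C\tau^{-j}$. For small $\tau$,
\[
|(\psi,u)|=|(\psi,\chi u)|=|(v,[\Delta_\kappa,\chi]u)|\le C\tau^{-2}\int_{S_\tau}|v|\,(|u|+\tau|\nabla u|)\,dw .
\]
By Lemma \ref{3:interior}, Jensen's inequality and Fubini's theorem, the norm of $|u|+\tau|\nabla u|$ in $L^p(S_\tau,dw)$ is at most $C\tau^{1/p}[u]_{p,3\tau}$. The same lemma gives $|v(y)|\le C\tau a_v(\xi,4\tau)$ for $y\in S_\tau$ and $\xi\in I(\hat y,\tau)$. H\"older's inequality and \eqref{7:layer}, or its obvious analogue when $p'=\infty$, yield
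\[
|(\psi,u)|\le C[u]_{p,3\tau}\,\|a_v(\cdot,4\tau)\|_{L^{p'}(\mu)} .
\]
By Lemma \ref{5:converse}, the functions $a_v(\cdot,4\tau)$ are dominated by a constant plus $CM(\partial_\nu^*v)$. This majorant lies in $L^q(\mu)\subset L^{p'}(\mu)$. The first statement follows.

If $p>1$, the second part of Lemma \ref{5:converse}, Fatou's lemma and the maximal theorem give
\[
|(\psi,u)|\le C[u]_p\|\partial_\nu(G\psi)\|_{L^{p'}(\mu)} .
\]
By the Hahn--Banach theorem there is $f\in L^p(\mu)$, of norm at most $C[u]_p$, such that $(\psi,u)=\int f\,\partial_\nu(G\psi)\,d\mu$ for all $\psi$. By \eqref{7:dual}, $u=Pf$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{7:main}
Let $W$ be a finite reflection group in $\R^d$, $d\ge2$, and let $\kappa$ be a real multiplicity function whose weight $w$ is locally integrable. Let $\Omega$ be a bounded $W$-invariant Lipschitz domain, and let $d\mu=w\,dS$ on $\partial\Omega$. There is $p_0\in[1,2)$ such that the following statements hold.
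\begin{enumerate}
\item[\rm(i)] Let $p_0<p\le\infty$ and $f\in L^p(\mu)$. There is exactly one solution $u\in C^2(\Omega)$ of $\Delta_\kappa u=0$ such that $\NT u\in L^p(\mu)$ and $u\to f$ nontangentially almost everywhere. It is smooth, and $\|\NT u\|_{L^p(\mu)}\le C\|f\|_{L^p(\mu)}$.
\item[\rm(ii)] If $f$ is continuous, then $u$ extends continuously to $\overline\Omega$ with boundary values $f$, and $\max|u|\le C\max|f|$.
\item[\rm(iii)] Let $p_0<p<\infty$. Every solution $u\in C^2(\Omega)$ with $[u]_p<\infty$ arises as in {\rm(i)} from some $f\in L^p(\mu)$, and $\|f\|_{L^p(\mu)}\asymp[u]_p\asymp\|\NT u\|_{L^p(\mu)}$.
\end{enumerate}
If $\Omega$ is of class $C^1$ or satisfies the exterior ball condition, in particular if it is convex, we can take $p_0=1$.
\end{theorem}
\begin{proof}
In general put $p_0:=q'$. In the two special cases Theorem \ref{6:RH} lets us choose $q'<p$ for any given $p>1$.

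Let $u:=Pf$. By \eqref{7:estimate}, $\NT u\le C\big(M((f^*)^{q'})\big)^{1/q'}$. This gives the estimate in (i), and a weak type estimate on $L^{q'}(\mu)$. It also follows from \eqref{7:estimate} that $\sup|u|\le C\|f\|_{L^\infty(\mu)}$. Uniform approximation and Lemma \ref{7:poisson} therefore prove (ii). Continuous functions are dense in $L^{q'}(\mu)$, so the weak type estimate gives nontangential convergence almost everywhere for all $f\in L^{q'}(\mu)$.

If $u$ is the difference of two solutions as in (i), then $\NT_\tau u\to0$ in $L^{q'}(\mu)$ by dominated convergence. By \eqref{7:layer2} and Lemma \ref{7:unique}, $u=0$. Statement (iii) follows from Lemma \ref{7:unique}, \eqref{7:layer2} and (i).
\end{proof}

\section{Examples}

We begin with ellipsoids. Let $Q$ be a positive definite matrix commuting with $W$. Put $T_\varepsilon:=(Q-\varepsilon)^{1/2}$ for small $\varepsilon\ge0$, and let $\Omega:=T_0B_1$. The images of the unit sphere $S$ under the maps $T_\varepsilon$ are confocal ellipsoids.

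\begin{corollary}\label{8:ellipsoid}
Let $1\le p<\infty$ and $f\circ T_0\in L^p(S,w\,dS)$. There is exactly one solution $u\in C^2(\Omega)$ of \eqref{1:Dunkl} such that $u\circ T_\varepsilon\to f\circ T_0$ in $L^p(S,w\,dS)$ as $\varepsilon\to0$. It converges to $f$ nontangentially almost everywhere, and uniformly if $f$ is continuous.
\end{corollary}
\begin{proof}
Each root is an eigenvector of $Q$, so $w\circ T_\varepsilon\asymp w$. The map $(\varepsilon,y)\mapsto T_\varepsilon y$, $y\in S$, is a diffeomorphism onto a collar of $\partial\Omega$, and $\delta(T_\varepsilon y)\asymp|T_\varepsilon y-T_0y|\asymp\varepsilon$. Since $\Omega$ is convex, we may take $q'=1$. Estimate \eqref{7:estimate} with a large aperture, Jensen's inequality and Fubini's theorem show that the maps $f\mapsto Pf\circ T_\varepsilon$ are uniformly bounded in $L^p$. For continuous $f$ we have uniform convergence by Theorem \ref{7:main}, so convergence in $L^p$ follows by density. Nontangential convergence for $f\in L^{q'}(\mu)$ was shown in the proof of Theorem \ref{7:main}. The difference $u$ of two solutions satisfies $[u]_1=0$, so it vanishes by Lemma \ref{7:unique}.
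\end{proof}

For coordinate reflections, distinct semi-axes and $p=2$, the existence statement is the theorem of \cite[Section 7]{Vo}. By uniqueness, the series of generalized ellipsoidal harmonics constructed there equals $Pf$.

Our second example shows that the maximum principle can fail in that setting. In the plane, give the reflection $x\mapsto-x$ the multiplicity $-\frac14$ and the reflection $y\mapsto-y$ the multiplicity $0$. Then $\Delta_\kappa$ maps $x$, $x^2$, $x^3$, $y^2$, $xy^2$ to $0$, $1$, $5x$, $2$, $2x$, respectively. Hence
\[
u(x,y)=(x-1)^2(2-x)+\big(\tfrac52x-2\big)y^2
\]
solves \eqref{1:Dunkl}. Consider the ellipse $\frac49x^2+144y^2=1$. Where $x>\frac45$, both terms are nonnegative on it and do not vanish together. Where $x\le\frac45$, we have $u\ge\frac6{125}-\frac{23}{576}>0$ on it. So $u$ is positive on the ellipse, but it vanishes at the interior point $(1,0)$. In particular, the constant in Theorem \ref{7:main}(ii) cannot in general be replaced by $1$.

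Finally we show that the ranges of $p$ are optimal. It is classical that the estimate in Theorem \ref{7:main}(i) fails for $p=1$, already for the Laplace equation in a disc. Now let $W$ and $\kappa$ be arbitrary, subject to \eqref{1:w}, and let $1<p<2$. Choose $\lambda\in(\frac12,\frac1p)$. Take a small closed convex polytope that meets no mirror and has an edge (a face of codimension two) with dihedral angle $2\pi-\pi/\lambda$. Remove its images under $W$ from a large ball about the origin. The remaining set $\Omega$ is an invariant Lipschitz domain.

Near a point in the relative interior of the edge, $\Omega$ is the wedge $0<\phi<\pi/\lambda$ in cylindrical coordinates $(\varrho,\phi,x'')$. Put
\[
v:=\eta_1(\varrho)\eta_2(x'')\,w^{-1/2}\varrho^\lambda\sin\lambda\phi ,
\]
where the cutoff functions have small supports and equal $1$ near $0$. Then $v\in H^1_0(\Omega)$. Since $\varrho^\lambda\sin\lambda\phi$ is harmonic, \eqref{2:V} shows that $F:=-\Delta_\kappa v$ is bounded in $\Omega$, and $v=GF$. Suppose that statement (i) held for this $p$. By \eqref{7:dual} and \eqref{7:layer2}, all smooth $f$ would satisfy
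\[
\Big|\int_{\partial\Omega}f\,\partial_\nu v\,d\mu\Big|=|(F,Pf)|\le C\|\NT(Pf)\|_{L^p(\mu)}\le C\|f\|_{L^p(\mu)} ,
\]
so that $\partial_\nu v\in L^{p'}(\mu)$. But $\partial_\nu v\asymp\varrho^{\lambda-1}$ near the chosen point, and $(1-\lambda)p'>1$. This is a contradiction.

\end{document}
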